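\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\rr}{\mathbf r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Approximation, Gelfand and Kolmogorov numbers of embeddings of Morrey sequence spaces and smoothness Morrey spaces}
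\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the decay exponents of the Gelfand and Kolmogorov numbers of every compact embedding between Besov-Morrey or Triebel-Lizorkin-Morrey spaces on a bounded Lipschitz domain, in the full Banach range of parameters. We do the same for the approximation numbers outside two explicit parameter regions. This includes all embeddings into Lebesgue, Besov and Triebel-Lizorkin spaces. The orders are exact except on finitely many borderlines. In contrast to the classical theory, the approximation numbers may decay polynomially slower than both the Gelfand and the Kolmogorov numbers, however large the smoothness is. The proofs combine wavelets with new estimates for finite-dimensional Morrey spaces, based on expander graphs, a change of density and block-diagonal Gaussian matrices.
\end{abstract}

\noindent\emph{Keywords:} approximation numbers, Gelfand numbers, Kolmogorov numbers, Morrey smoothness spaces, Morrey sequence spaces

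\noindent\textbf{MSC} (2020): 46E35, 47B06, 41A46

\section{Introduction}

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain, $s_i\in\R$, $1\le q_i\le\infty$, and $1\le p_i\le u_i<\infty$ or $p_i=u_i=\infty$, $i=1,2$. We consider the embedding
\begin{equation}\label{emb}
\id_\cA:\cA^{s_1}_{u_1,p_1,q_1}(\Omega)\hookrightarrow\cA^{s_2}_{u_2,p_2,q_2}(\Omega),
\end{equation}
where $\cA$ denotes the Besov-Morrey scale $\cN$ or the Triebel-Lizorkin-Morrey scale $\mathcal E$. For $p=u$ these are the usual spaces $B^s_{p,q}$ and $F^s_{p,q}$. Put $\rho_i=p_i/u_i$, with $\infty/\infty=1$, and
\begin{gather*}
\alpha_i=1-\rho_i,\qquad \eta=\frac1{u_2}-\frac1{u_1},\qquad \omega=\frac{(\rho_2-\rho_1)_+}{p_2},\\
\sigma=\frac{s_1-s_2}{d},\qquad\delta=\sigma+\eta,\qquad\beta=\delta-\omega .
\end{gather*}
The embedding \eqref{emb} is compact if, and only if, $\sigma>0$ and $\beta>0$, see \cite{HS13,HS14,GHS21}. Haroske and Skrzypczak estimated its entropy numbers in \cite{HS20}, see also \cite{Liu} for generalised spaces. In \cite{HS22} they found when it is nuclear, that is, an absolutely convergent series of rank one operators.

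This leaves the quantitative question of how well $\id_\cA$ can be approximated with $k$ degrees of freedom. It is measured by the approximation numbers $a_k$, the Gelfand numbers $c_k$ and the Kolmogorov numbers $d_k$. For $p_i=u_i$ their behaviour is classical and rests on the work of Kashin and Gluskin \cite{Ka,Gl84}. We refer to \cite{ET,Vy}, and to \cite{Guo} for the approximation numbers at the critical smoothness. For proper Morrey spaces the approximation numbers were found in particular situations \cite{YHMSY,HS19}. We know of no general result for any of the three sequences.

To describe the answer, let $b_0=\frac12-\frac1{u_1}$ and
\[
\rr(x,\theta)=\min\Big\{\frac x\theta,\ x+\frac{1-\theta}2\Big\},\qquad x>0,\quad 0\le\theta\le1,
\]
with $x/0=\infty$. Put
\[
\theta_c=1-\frac{(2-p_1)_+}{u_1},\qquad
\theta_d=\alpha_1+\min\Big\{1,\frac2{p_2}\Big\}\min\{\rho_1,\rho_2\}.
\]
If $p_1<2\le p_2$, put
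\[
\theta_a=\min\big\{1,\max\{\theta_d,\,1+2b-2\omega\}\big\},\qquad
b=\begin{cases}b_0,&u_1\le2,\\ b_0\,(1-\alpha_2/\alpha_1)_+,&u_1>2,\end{cases}
\]
and let $\theta_a=1$ otherwise. Finally, let
\begin{gather}
\kappa_a=\min\{\sigma,\rr(\beta,\theta_a)\},\qquad \kappa_d=\min\{\sigma,\rr(\beta,\theta_d)\},\label{kad}\\
\kappa_c=\begin{cases}
\min\{\sigma,\beta\},&p_1\ge2,\\
\min\big\{\sigma,\ \beta/\theta_c,\ \rr(\delta,2/u_1')\big\},&p_1<2,\ u_1\le2,\\
\min\big\{\sigma,\ \beta/\theta_c,\ \delta,\ \sigma-\frac1{u_1}(1-\frac2{p_2})\big\},&p_1<2<u_1.
\end{cases}\label{kc}
\end{gather}
Our main result, Theorem~\ref{main}, states that
\[
a_k(\id_\cA)\sim k^{-\kappa_a},\qquad c_k(\id_\cA)\sim k^{-\kappa_c},\qquad d_k(\id_\cA)\sim k^{-\kappa_d}.
\]
On certain borderlines this holds up to factors $k^{\pm\ve}$. For $c_k$ and $d_k$ there is no further restriction. For $a_k$ we exclude the two regions
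\begin{align}
&p_1<2<u_1,\qquad \rho_1<\rho_2<1,\qquad 0<1-\tfrac2{p_2}<\tfrac{2-p_1}{u_1},\tag{E1}\\
&\max\{u_1,p_2\}<2,\qquad u_1<u_2,\qquad\rho_2<\rho_1,\tag{E2}
\end{align}
where the problem remains open. Neither occurs if the target is a classical space or if $\rho_1=\rho_2$.

Two features are absent from the classical theory. First, $\kappa_a=\min\{\kappa_c,\kappa_d\}$ for Besov spaces, whereas this fails for Morrey spaces even with target $L_4(\Omega)$ and arbitrarily large smoothness, see Example~\ref{ex}. Second, for classical targets with $p_2\le2$ one cannot improve on the rate $k^{-\min\{\sigma,\beta\}}$ given by truncating the wavelet expansion. For Morrey targets one can, and we construct optimal subspaces from sparse graphs.

A finite-dimensional Morrey ball is an intersection of balls in mixed norms with outer exponent $\infty$. Widths in mixed norms are only partly understood, see \cite{Va,MR1,MR2}, and we need several new estimates. Our lower bounds develop Gluskin's averaging method \cite{Gl87}, as extended by Malykhin and Ryutin \cite{MR1}, and use the well-separated sign sequences from \cite{HS22}. The change of density in Proposition~\ref{c-low} is a variant of the leverage score reweighting in \cite{CL}. Lemma~\ref{sparse} adapts the null space argument for expanders from \cite{BG} to the Morrey norm. Subspaces spanned by characteristic functions were used for mixed norms in \cite{MR2}.

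Section~\ref{S2} introduces the function spaces, and Section~\ref{S3} the three sequences of numbers. Section~\ref{S4} contains the finite-dimensional estimates, summarised in Theorem~\ref{seq}. In Section~\ref{S5} we return to function spaces and end with some special cases.

\section{Function spaces of Morrey type}\label{S2}

All spaces are complex. We write $a_+=\max\{a,0\}$ and $1/p+1/p'=1$. The dual of $Z$ is $Z'$, and $\|Z\to W\|$ is the norm of the identity. Constants in $\ls$, $\gs$ and $\sim$ may depend on $\Omega$ and on fixed exponents, but never on $k$, $n$ or $N$.

\subsection{Spaces on $\R^d$ and on domains}

For $1\le p\le u<\infty$ the Morrey space $\mathcal M_{u,p}(\R^d)$ has the norm $\sup_Q|Q|^{1/u-1/p}\|f\mid L_p(Q)\|$, where $Q$ runs over all cubes. Let $\mathcal M_{\infty,\infty}=L_\infty$.

\begin{definition}
Let $f=\sum_{j\ge0}\Delta_jf$ be a smooth dyadic Littlewood-Paley decomposition. The spaces $\cN^s_{u,p,q}(\R^d)$ and, for $u<\infty$, $\mathcal E^s_{u,p,q}(\R^d)$ consist of the $f\in\mathcal S'(\R^d)$ for which
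\[
\big\|\big(2^{js}\|\Delta_jf\mid\mathcal M_{u,p}\|\big)_j\mid\ell_q\big\|
\quad\text{and}\quad
\big\|\,\|(2^{js}\Delta_jf)_j\mid\ell_q\|\mid\mathcal M_{u,p}\big\|,
\]
respectively, are finite. Spaces on $\Omega$ are defined by restriction and carry the quotient norm.
\end{definition}

Since $p,q\ge1$, we have
\begin{equation}\label{sand}
\cN^s_{u,p,1}(\Omega)\hookrightarrow\cA^s_{u,p,q}(\Omega)\hookrightarrow\cN^s_{u,p,\infty}(\Omega).
\end{equation}
Moreover, $\cN^s_{u,p,\infty}$ is the Besov-type space $B^{s,\tau}_{p,\infty}$ with $\tau=1/p-1/u$, see \cite[Corollary~3.3]{YSY}. Hence, by \cite{GHS23}, there is a bounded linear extension operator $\operatorname{ext}:\cN^s_{u,p,\infty}(\Omega)\to\cN^s_{u,p,\infty}(\R^d)$.

\subsection{Wavelet decomposition}

Let $\{\psi^G_{j,m}\}$, $j\ge0$, $m\in\mathbb Z^d$, be an orthonormal basis of sufficiently smooth Daubechies wavelets. Here $G$ runs over a finite set, and the scaling functions are included at level $0$. A \emph{lattice cube} is a set $2^\nu m+\{0,\dots,2^\nu-1\}^d$ with $\nu\ge0$, and $|Q|$ now denotes its cardinality. For a sequence $x$ let $x_Q$ be its restriction to $Q$, and put
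\begin{equation}\label{norm}
\|x\|_{u,p}=\sup_Q|Q|^{\frac1u-\frac1p}\|x_Q\|_p .
\end{equation}

\begin{theorem}[\cite{Sa,Ro,HS12}]\label{wav}
The space $\cN^s_{u,p,q}(\R^d)$ consists of the series $f=\sum\lambda^G_{j,m}\psi^G_{j,m}$, convergent in $\mathcal S'$, for which
\[
\Big\|\Big(2^{j(s+\frac d2-\frac du)}\max_G\|(\lambda^G_{j,m})_m\|_{u,p}\Big)_j\ \Big|\ \ell_q\Big\|<\infty .
\]
This is an equivalent norm, and $\lambda^G_{j,m}=\langle f,\psi^G_{j,m}\rangle$.
\end{theorem}

\section{Approximation, Gelfand and Kolmogorov numbers}\label{S3}

\begin{definition}
Let $T:Z\to W$ be a bounded linear operator and $K\subset W$. Then
\begin{align*}
a_k(T)&=\inf\{\|T-A\|:\operatorname{rank}A<k\},\\
c_k(T)&=\inf\{\|T|_V\|:V\subset Z\text{ a closed subspace},\ \operatorname{codim}V<k\},\\
d_k(K,W)&=\inf\Big\{\sup_{x\in K}\operatorname{dist}(x,V):V\subset W\text{ a subspace},\ \dim V<k\Big\},
\end{align*}
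and $d_k(T)=d_k(TB_Z,W)$, where $B_Z$ is the unit ball.
\end{definition}

The letter $z$ stands for $a$, $c$ or $d$. We have $c_k,d_k\le a_k$ and $z_k(RTS)\le\|R\|z_k(T)\|S\|$. As is usual for such embeddings, we work with the quasi-norms
\[
L_t(T)=\sup_kk^tz_k(T),\qquad t>0,
\]
and with the analogous quantity $L_t(K)$ for sets when $z=d$.

\begin{lemma}\label{tri}
Let $r=1/(1+t)$. If $T=\sum_iT_i$, then $L_t(T)^r\le\sum_iL_t(T_i)^r$. The same holds for $z=d$ and sets $K\subset\sum_iK_i$. It also holds for $z=c$ if the target norm of $T$ is a maximum of finitely many norms and $T_i$ is $T$ with the $i$-th of them.
\end{lemma}

\begin{proof}
In each situation $z_k(T)\le\sum_iz_{k_i}(T_i)$ whenever $\sum_i(k_i-1)<k$. Take $k_i=\lceil kL_t(T_i)^r/\sum_lL_t(T_l)^r\rceil$.
\end{proof}

We use two classical results. For $1\le n\le N$,
\begin{gather}
z_n(\id:\ell_\infty^N\to\ell_1^N)=N-n+1,\label{PS}\\
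c_n(\id:\ell_p^N\to\ell_2^N)=d_n(\id:\ell_2^N\to\ell_{p'}^N)\ls N^{1/p'}n^{-1/2},\qquad1<p\le2,\label{KG}
\end{gather}
see \cite[Section~11.11]{Pi} and \cite{Ka,Gl84,Vy}, respectively. Let $g$ be a real standard Gaussian vector and put $w(Z)=\E\|g\|_Z$. Then $w(\ell_r^N)\ls N^{1/r}$ for $r<\infty$. This bound for $r=\infty$, and \eqref{KG} for $p=1$, hold with an additional factor $N^\ve$.

The next estimate goes back to Gluskin's method \cite{Gl84}; see also \cite{Guo}.

\begin{lemma}\label{gauss}
For lattice norms $Z,W$ on $\C^N$ and $n\ge1$,
\[
a_{n+1}(\id:Z\to W)\ls\frac{w(Z')\|\ell_2\to W\|+w(W)\|Z\to\ell_2\|}{\sqrt n}+\frac{w(Z')w(W)}n .
\]
\end{lemma}

\begin{proof}
It suffices to argue over the reals. Let $\Gamma,\Gamma_1$ be independent standard Gaussian $n\times N$ matrices. Jensen's inequality and the rotation $(\Gamma\pm\Gamma_1)/\sqrt2$ give $\E\|\Gamma^T\Gamma-n\Id\|\le2\E\|\Gamma_1^T\Gamma\|$. Chevet's inequality \cite{Ch} says that a standard Gaussian matrix between two finite-dimensional spaces $Z_0,W_0$ has expected norm $\ls w(Z_0')\|\ell_2\to W_0\|+w(W_0)\|Z_0\to\ell_2\|$. Applied conditionally on $\Gamma_1$, it yields
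\[
\E\|\Gamma_1^T\Gamma\|\ls w(Z')\,\E\|\Gamma_1^T:\ell_2^n\to W\|+\sqrt n\,w(W)\|Z\to\ell_2\|.
\]
A second application gives $\E\|\Gamma_1^T:\ell_2^n\to W\|\ls\sqrt n\|\ell_2\to W\|+w(W)$. Take $A=\Gamma^T\Gamma/n$.
\end{proof}

\section{Embeddings of Morrey sequence spaces}\label{S4}

\subsection{Finite-dimensional Morrey sequence spaces}

Let $N=2^{jd}$ and $I=\{0,\dots,2^j-1\}^d$. In this section a cube is a lattice cube in $I$; there are at most $2N$ of them. Let $m^N_{u,p}$ be $\C^I$ with the norm \eqref{norm}, and write
\[
X=m^N_{u_1,p_1},\qquad Y=m^N_{u_2,p_2},\qquad\id_N:X\to Y.
\]
By H\"older's inequality, $\|y\|_{u,p}$ increases with $p$, $\|y\|_\infty\le\|y\|_{u,p}\le\|y\|_u$, and
\begin{equation}\label{l2}
\|m^N_{u,p}\to\ell_2\|\le\begin{cases}N^{(1-p/u)/2},&p\le2,\\N^{1/2-1/u},&p\ge2.\end{cases}
\end{equation}
Likewise, for every $S\subset I$ with $s$ elements,
\begin{equation}\label{psi}
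\sum_{i\in S}|y_i|\le\frac s{\psi(s)}\|y\|_Y,\qquad\psi(s)=\max\{1,(sN^{-\alpha_2})^{1/p_2}\}.
\end{equation}

\begin{lemma}\label{basic}
\textup{(i)} $\|\id_N\|\le N^{\max\{\eta,\omega\}}$, and $z_n(\id_N)\ge\frac12N^\eta$ for $n\le N/2$.

\textup{(ii)} Let $\omega>\eta$, $\vt\ge0$, $x\in B_X$ and $\|x\|_\infty\le N^{-\vt/u_1}$. Then $\|x\|_Y\le N^{(1-\vt)\omega+\vt\eta}$.
\end{lemma}

\begin{proof}
Note that
\begin{equation}\label{iden}
\frac{\rho_2-\rho_1}{p_2}-\eta=\rho_1\Big(\frac1{p_1}-\frac1{p_2}\Big).
\end{equation}
We start with (ii) and put $h=N^{-\vt/u_1}$. If $\omega>0$, then $p_1<p_2<\infty$ and $\|x_Q\|_{p_2}^{p_2}\le h^{p_2-p_1}|Q|^{\alpha_1}$. So $\|x\|_Y\le h^{1-p_1/p_2}N^\omega$, which is the claim by \eqref{iden}. If $\omega=0$, then $u_1<u_2$, and the case $u_2=\infty$ is trivial. Otherwise $p_*=\rho_1u_2\ge p_2$, and in the same way $\|x\|_Y\le\|x\|_{u_2,p_*}\le h^{1-u_1/u_2}=N^{\vt\eta}$.

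The norm estimate in (i) is the case $\vt=0$ if $\omega>\eta$. If $\omega\le\eta$, then $p_2\le p_1$ by \eqref{iden}, and H\"older's inequality applies. The lower bound follows from \eqref{PS}, since $\|\ell_\infty\to X\|=N^{1/u_1}$ and $\|Y\to\ell_1\|\le N^{1-1/u_2}$.
\end{proof}

We encode \eqref{kad} and \eqref{kc} by finite sets of pairs $(\theta,\zeta)$. For $z\in\{a,d\}$ let
\[
V_z=\Big\{(1,\eta),\ (\theta_z,\omega),\ \Big(1,\omega-\frac{1-\theta_z}2\Big)\Big\}.
\]
Let $V_c$ consist of $(1,\eta)$, $(\theta_c,\omega)$ and, if $p_1<2$, the two further pairs
\[
\Big(\frac2{u_1'},0\Big),\ (1,b_0)\quad\text{if }u_1\le2,\qquad\quad
(1,0),\ \Big(1,\frac1{u_2}-\frac2{u_1p_2}\Big)\quad\text{if }u_1>2 .
\]
Every $\zeta$ is at most $\max\{\eta,\omega\}$, and
\begin{equation}\label{kV}
\kappa_z=\min_{(\theta,\zeta)\in V_z}\frac{\delta-\zeta}\theta .
\end{equation}
Our aim is to prove the following two statements.
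\begin{itemize}
\item[(L)] There is $c>0$ such that $z_n(\id_N)\ge cN^\zeta$ for all $(\theta,\zeta)\in V_z$ and $n\le cN^\theta$.
\item[(U)] $L_t(\id_N)\ls\max_{(\theta,\zeta)\in V_z}N^{\theta t+\zeta}$ for all $t>0$, with at most one exception.
\end{itemize}
Since $z_n(\id_N)=0$ for $n>N$, (U) is trivial whenever $V_z$ contains $(1,\max\{\eta,\omega\})$. If $\omega\le\eta$, both statements thus follow from Lemma~\ref{basic}(i). \emph{Until the end of Section~\ref{S44} we assume $\omega>\eta$.} Then $u_1<\infty$ and $\|\id_N\|\le N^\omega$.

\begin{definition}\label{border}
The parameters are \emph{borderline} for $z$ if $\omega>\eta$ and the following holds.
\begin{itemize}
\item[$z=c$:] $p_1=1$; or $p_1<2<u_1$, $\omega>0$ and $u_2=u_1\max\{1,p_2/2\}$.
\item[$z=d$:] $u_2=\infty$; or $p_2<2$, $\rho_2<\rho_1$ and $(2-p_1)/u_1=(2-p_2)/u_2$.
\item[$z=a$:] $p_1=1$ and $\theta_a<1$; or $p_1<2<u_1$, $\omega>0$ and $b_0=\alpha_1/p_2$.
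\end{itemize}
\end{definition}

In borderline cases, Propositions~\ref{c-up}, \ref{d-up}, \ref{a-low} and \ref{a-up} are asserted with an additional factor $N^{\pm\ve}$, for every $\ve>0$. The proofs are the same. The factor comes from the endpoint versions of \eqref{KG} and of $w(\ell_r^N)\ls N^{1/r}$, or from a sum of $O(\log N)$ terms without geometric decay.

We shall repeatedly use the elementary inequality
\begin{equation}\label{el}
\max_{1\le n\le N}n^t\min\{A,Bn^{-1/2}\}\le\max\{(B/A)^{2t}A,\ N^{t-1/2}B\}.
\end{equation}

Call $s$ \emph{admissible} if it is a power of $2^d$ and $s\le N^{\alpha_1}$. Split $I$ into $s$ equal cubes, choose a uniformly random point in each, and give each point a random sign, all independently. We call the resulting vector $x$ a \emph{random transversal} and denote its support by $S$. A cube $Q$ contains at most $\max\{1,s|Q|/N\}\le|Q|^{\alpha_1}$ points of $S$. Hence
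\[
\|x\|_X\le1,\qquad\E\,xx^*=\frac sN\Id .
\]
The largest admissible number $s_*$ satisfies $s_*\sim N^{\alpha_1}$ and $\psi(s_*)\sim N^\omega$.

\subsection{Gelfand numbers}

\begin{proposition}\label{c-low}
Let $s$ be admissible, $1\le n\le N/64$, and
\[
\bar\rho=\frac{\max\{2,p_1\}}{u_1},\qquad\Theta=\max\{1,(snN^{\bar\rho-2})^{1/2}\}.
\]
Then $c_{n+1}(\id_N)\gs\psi(s)/\Theta$. In particular, \textup{(L)} holds for $z=c$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We change the density. Let $V=\{v:\sum_jv_jf_j=0\}$ with $f_j\in\C^n$. Since $\|\id_N|_V\|$ is continuous on the Grassmannian, we may assume that any $n$ of the $f_j$ are independent. For $w\in(0,1]^I$ put
\[
M(w)=\sum_jw_jf_jf_j^*,\qquad\Phi(w)=\log\det M(w)-\frac{16n}N\sum_j\log w_j .
\]
The Cauchy-Binet formula gives $\det M(w)\ge c_V(\prod_jw_j)^{n/N}$ with $c_V>0$. So $\Phi$ attains its minimum at some $w$.

Let $F$ have the columns $\sqrt{w_j}f_j$. Then $\Pi=F^*M(w)^{-1}F$ is an orthogonal projection of rank $n$, and $w_j\partial_j\Phi=\Pi_{jj}-16n/N$. Therefore $\Pi_{jj}\le16n/N$ for all $j$, with equality if $w_j<1$. As $\operatorname{tr}\Pi=n$, the set $J=\{j:w_j<1\}$ has at most $N/16$ elements. For a random transversal $x$ define
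\[
v_j=\sqrt{w_j}\,(x-\Pi x)_j .
\]
Then $v\in V$, because $F(\Id-\Pi)=0$.

\emph{Step 2.} We show that $\|\Pi x\|_X\ls\Theta$ with probability at least $3/4$. If $u_1\le2$, this follows from
\[
\E\|\Pi x\|_X^2\le N^{2/u_1-1}\E\|\Pi x\|_2^2=snN^{\bar\rho-2}.
\]
Let $u_1>2$, so that $\bar\rho\le1$. We use the inequality of Pinelis \cite[Theorem~3.4]{Pin}: if $\xi_i$ are independent centred vectors of norm at most $1$ in a Hilbert space and $\sum\E\|\xi_i\|^2\le\varsigma^2$, then
\[
\mathbb P\Big(\Big\|\sum\xi_i\Big\|\ge r\Big)\le2\exp\Big(-\frac r2\log\Big(1+\frac r{\varsigma^2}\Big)\Big).
\]
Let $|Q|=L$ and $r_0=\Theta L^{(1-\bar\rho)/2}\ge1$. The vector $(\Pi x)_Q$ is such a sum, with total variance
\[
\frac sN\sum_{j\in Q}\Pi_{jj}\le16\,r_0^2\,(L/N)^{\bar\rho}.
\]
Since $r_0\log(1+a/r_0)$ increases with $r_0$, we obtain
\[
\mathbb P\big(\|(\Pi x)_Q\|_2\ge Cr_0\big)\le2\Big(1+\frac C{16}(N/L)^{\bar\rho}\Big)^{-C/2}.
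\]
There are $N/L$ cubes of size $L$. For large $C$ these probabilities therefore sum to less than $1/4$. Outside the exceptional event, $\|(\Pi x)_Q\|_2\le C\Theta|Q|^{(1-\bar\rho)/2}$ for all $Q$, including single points. This gives $\|\Pi x\|_X\le C\Theta$, by H\"older's inequality if $p_1\le2$, and by $\|y\|_{p_1}^{p_1}\le\|y\|_\infty^{p_1-2}\|y\|_2^2$ if $p_1>2$.

\emph{Step 3.} By Markov's inequality, each of the events $|S\cap J|\le s/4$ and $\|\Pi x\|_2\le\sqrt s/4$ has probability at least $3/4$. So some $x$ satisfies both, together with the bound from Step~2. Then $\|v\|_X\ls\Theta$ and
\[
\sum_{j\in S}|v_j|\ge|S\setminus J|-\sqrt s\,\|\Pi x\|_2\ge s/2.
\]
By \eqref{psi}, $\|v\|_Y\ge\psi(s)/2$, which proves the estimate.

For (L), the choice $s=s_*$ gives $(\theta_c,\omega)$, because $\alpha_1+\theta_c+\bar\rho=2$. The choice $s=1$ gives both further pairs if $u_1\le2$, and $(1,0)$ if $u_1>2$. The remaining pair for $p_1<2<u_1$ comes from $s\sim N^{1-2/u_1}$.
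\end{proof}

\begin{proposition}\label{c-up}
\textup{(U)} holds for $z=c$.
\end{proposition}

\begin{proof}
We may assume $p_1<2$, since otherwise $\theta_c=1$.

\emph{Step 1.} We replace vectors by flat ones. Let $x\in B_X$, $|Q|=L$ and $x_Q\ne0$. There are real numbers $h>0$ and $s\in[1,L]$ such that
\[
\|x_Q\|_{p_2}=hs^{1/p_2},\qquad hs^{1/r}\le\|x_Q\|_r\quad(1\le r\le\infty).
\]
For $p_2=\infty$ take $s=1$. Otherwise put $\pi_i=|x_i|^{p_2}/\|x_Q\|_{p_2}^{p_2}$, $\log s=-\sum_Q\pi_i\log\pi_i$ and $\log h=\sum_Q\pi_i\log|x_i|$, and apply Jensen's inequality. In particular,
\[
h\le h_0:=\min\{1,(L^{\alpha_1}/s)^{1/p_1}\}.
\]
The contribution of $Q$ to $\|x\|_Y$ is $hs^{1/p_2}L^{-\alpha_2/p_2}$.

\emph{Step 2.} Let $u_1\le2$. By \eqref{KG} there is a subspace of codimension less than $n$ on which $\|x\|_2\ls N^{1/u_1'}n^{-1/2}\|x\|_X$. For $x$ in this subspace, $h\ls\min\{h_0,Bn^{-1/2}\}$ with $B=N^{1/u_1'}s^{-1/2}$. By \eqref{el}, $L_t(\id_N)$ is at most a constant times the maximum of
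\begin{equation}\label{two}
(B/h_0)^{2t}h_0\,s^{1/p_2}L^{-\alpha_2/p_2}\qquad\text{and}\qquad N^{t-1/2}B\,s^{1/p_2}L^{-\alpha_2/p_2}
\end{equation}
over $1\le s\le L\le N$.

The logarithm of the first expression is affine in $(\log L,\log s)$ on either side of $s=L^{\alpha_1}$. So its maximum is attained at one of the points $(L,s)=(1,1)$, $(N,1)$, $(N,N^{\alpha_1})$, $(N,N)$. The values there are at most $N^{2t/u_1'}$, $N^{2t/u_1'}$, $N^{\theta_ct+\omega}$ and $N^{t+\eta}$. The logarithm of the second expression is affine throughout, and its values at $(1,1)$, $(N,1)$, $(N,N)$ are at most $N^{t+b_0}$, $N^{t+b_0}$ and $N^{t+\eta}$. This is (U).

\emph{Step 3.} Let $u_1>2$. We may assume $\omega>0$, since $(1,0)\in V_c$. Fix a cube size $L$, and let $Y_L$ carry the norm $L^{-\alpha_2/p_2}\max_{|Q|=L}\|x_Q\|_{p_2}$. Apply \eqref{KG} separately in each cube of size $L$, with index $\lceil nL/N\rceil$. This gives a subspace of codimension less than $n$ on which
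\[
\|x_Q\|_2\ls(Ns_0/n)^{1/2}\|x\|_X,\qquad |Q|=L,\quad s_0=L^{1-2/u_1}\le L^{\alpha_1}.
\]
For $s\le s_0$ we only use $h\le1$ and $n\le N$. For $s\ge s_0$ we use \eqref{two} with $B=(Ns_0/s)^{1/2}$. The first expression is largest at $s=s_0$, $L^{\alpha_1}$ or $L$, and the second at $s=s_0$ or $L$. Inserting these values gives
\[
L_t(\id:X\to Y_L)\ls N^tL^\gamma,\qquad
\gamma=\max\Big\{\frac1{u_2}-\frac2{u_1p_2},\ \eta,\ \omega-(1-\theta_c)t\Big\}.
\]
The norm of $Y$ is the maximum of the norms $Y_L$. If $\gamma\ne0$, Lemma~\ref{tri} yields $L_t(\id_N)\ls N^{t+\gamma_+}$, which is (U). Off the borderline, $\gamma=0$ for at most one $t$.
\end{proof}

\subsection{Kolmogorov numbers}

Note that $\theta_d=\alpha_1+2/u_2-2\omega$ if $p_2\ge2$, and $\theta_d=1-(\rho_1-\rho_2)_+$ if $p_2\le2$.

\begin{proposition}\label{d-low}
For $1\le n\le N/2$,
\[
d_{n+1}(\id_N)\gs N^\omega\min\{1,(N^{\theta_d}/n)^{1/2}\}.
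\]
In particular, \textup{(L)} holds for $z=d$.
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection onto an $n$-dimensional subspace that approximates $B_X$ with error $\Delta$. Let $x$ be a random transversal with $s=s_*$, and choose $e$ with $\|e\|_Y\le\Delta$ and $x-e$ in the subspace. Then $\|x-Px\|_2^2=\langle e,x-Px\rangle$. Taking expectations and using \eqref{psi}, we find
\[
\frac s2\le\Delta\Big(\frac s{\psi(s)}+\E\|Px\|_{Y'}\Big).
\]
Now $\E\|Px\|_{Y'}\le\|Y\to\ell_2\|(sn/N)^{1/2}$. By \eqref{l2}, this proves the claim if $p_2\ge2$ or $\rho_2\le\rho_1$.

In the remaining case $\omega>0$ and $\theta_d=1$, and \eqref{iden} gives $1<p_2<2$. Since $\sum_i|P_{ji}|^2=P_{jj}\le1$, Khintchine's inequality yields
\[
\E\|Px\|_{p_2'}^{p_2'}\ls\sum_j\E\Big(\sum_{i\in S}|P_{ji}|^2\Big)^{p_2'/2}\le\frac sN\sum_jP_{jj}\le s .
\]
Thus $\E\|Px\|_{Y'}\ls N^{\alpha_2/p_2}s^{1/p_2'}\sim s/\psi(s)$, and $\Delta\gs N^\omega$.
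\end{proof}

The upper estimate for $p_2<2$ needs a sparse construction. Let $K_s$ be the set of vectors with $\|x\|_\infty\le1$ and at most $s$ non-zero coordinates.

\begin{lemma}\label{sparse}
Let $1\le p<2$, $p<u<\infty$, $\rho=p/u$ and $\alpha=1-\rho$. For integers $1\le s,n\le N$ put $\xi=sN^\rho/n$. Then
\[
d_n(K_s,m^N_{u,p})\ls\Lambda^2\max\{\xi^{1/2},\xi^{1/p}\}
\]
holds
\begin{itemize}
\item[\textup{(i)}] always with $\Lambda=\log(eN/s)$;
\item[\textup{(ii)}] with $\Lambda=1$, if $s\le N^{\alpha-\ve}$ for a fixed $\ve>0$ and $\xi\le N^{\rho/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\xi\ge1/N$, we may assume that $N$ is large. With large constants $C_1,C_2$ put
\begin{gather*}
\ell=\log(eN/s),\qquad B=C_1\Lambda,\qquad R=\lceil\max\{C_2\Lambda,\xi^{-1/2}\}\rceil,\\
\Theta=4R^2\xi\ge4,\qquad\lambda=\Theta N^{-\rho}=4R^2s/n .
\end{gather*}
Either $R\le2\xi^{-1/2}$ and $\Theta\le16$, or $R\le2C_2\Lambda$. If $\lambda\ge1$, the second alternative holds, and the trivial bound $N^{1/u}\le\Theta^{1/p}$ suffices. So let $\lambda<1$. In case (ii) we even have $\lambda\le N^{-\rho/3}$. It is enough to prove
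\begin{equation}\label{goal}
d_n(K_s,m^N_{u,p})\le2B\Theta^{1/p}/R .
\end{equation}
Let $m=\lfloor n/(2R)\rfloor$, so that $s/m\le\lambda/R$. Choose independent uniformly random maps $f_1,\dots,f_R:I\to\{1,\dots,m\}$.

\emph{Step 1.} With probability at least $2/3$,
\begin{equation}\label{exp}
R|S|-\sum_r|f_r(S)|\le R|S|/8\qquad\text{whenever }|S|\le s .
\end{equation}
Indeed, let $|S|=\nu$ and expose the $R\nu$ values one at a time. Each repeats an earlier value of the same map with conditional probability at most $\nu/m$. For large $C_2$, \eqref{exp} therefore fails for $S$ with probability at most
\[
2^{R\nu}(\nu/m)^{R\nu/8}\le\Big(\frac{\lambda\nu}{es}\Big)^{R\nu/8}.
\]
There are at most $(e^\ell s/\nu)^\nu$ such sets. In both cases $\frac R8\log(e/\lambda)\ge\ell+2$ for large $C_2$. The total failure probability is thus at most $\sum_\nu4^{-\nu}=1/3$.

\emph{Step 2.} We control how the fibres meeting a set are distributed over the cubes. Let $|S|=s$. Put $\mu_j=\#\{r:f_r(j)\in f_r(S)\}$ for $j\notin S$, and $\mu_j=0$ for $j\in S$. Let $\mu(Q)=\sum_{j\in Q}\mu_j$ and
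\begin{align*}
\gamma_Q&=\min\{|Q|,\Theta|Q|^\alpha\}\ge|Q|^\alpha,\\
\tau_Q&=\log\frac{e\gamma_Q}{\lambda|Q|}=1+\min\Big\{\log\frac1\lambda,\ \rho\log\frac N{|Q|}\Big\}.
\end{align*}
Call $Q$ \emph{overloaded} if $\mu(Q)>B\gamma_Q$, and let $\mathcal Q$ be the disjoint family of maximal overloaded cubes. We claim that, with probability at least $1-1/e$,
\begin{equation}\label{over}
\sum_{Q\in\mathcal Q}\mu(Q)\le Rs/4\qquad\text{for every }S\text{ with }|S|=s .
\end{equation}

Fix $S$ and condition on the values of the maps on $S$. The $\mu_j$ are then independent, and
\[
\E e^{\tau_Q\mu(Q)}\le\exp(\lambda|Q|e^{\tau_Q})=\exp(e\gamma_Q).
\]
Put $Z=\frac12\sum_{Q\in\mathcal Q}\tau_Q\mu(Q)$. For an overloaded cube, $\frac12\tau_Q\mu(Q)\le\tau_Q\mu(Q)-\frac12B\tau_Q\gamma_Q$. Summing over all possible disjoint families, we obtain for $B\ge4e$
\[
\E e^Z\le\prod_Q\big(1+e^{-B\tau_Q\gamma_Q/4}\big).
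\]
For large $C_1$ we have $e^{-B\tau_Q\gamma_Q/4}\le s/N$. This is clear in case (i). In case (ii) it follows from $\tau_Q\gamma_Q\gs\log N$, since $\tau_Q\ge\frac\rho3\log N$ for $|Q|\le\sqrt N$ and $\gamma_Q\ge N^{\alpha/2}$ otherwise. Hence $\E e^Z\le e^{2s}$. There are at most $e^{s\ell}$ sets $S$. By Markov's inequality, with probability at least $1-1/e$ all of them satisfy
\[
\sum_{Q\in\mathcal Q}\tau_Q\mu(Q)\le8s\ell .
\]
In case (i) this gives \eqref{over} for $C_2\ge32$. In case (ii) each $Q\in\mathcal Q$ has $|Q|^\alpha\le\mu(Q)\le8s\ell\le N^{\alpha-\ve/2}$. Therefore $\tau_Q\ge\rho\min\{\frac13,\frac\ve2\}\log N$, and \eqref{over} follows for large $C_2$.

\emph{Step 3.} Fix maps satisfying \eqref{exp} and \eqref{over}. Let $W$ be spanned by the characteristic functions of all fibres of all $f_r$, so that $\dim W\le Rm<n$. By duality, $\operatorname{dist}(x,W)$ is the supremum of $|\sum x_iy_i|$ over those $y$ in the dual unit ball whose sum over each fibre vanishes.

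Take such a $y$ and order its coordinates, $|y_{i_1}|\ge|y_{i_2}|\ge\dots$. Put $S=\{i_1,\dots,i_s\}$ and $\Sigma=\sum_{i\in S}|y_i|$. Then $|\sum x_iy_i|\le\Sigma$ for $x\in K_s$. Let $k_\nu$ be the number of $r$ with $f_r(i_\nu)\in f_r(\{i_1,\dots,i_{\nu-1}\})$. In each fibre meeting $S$, the modulus of the first coordinate is at most the sum of the moduli of the others. Summing over these fibres gives
\begin{equation}\label{null}
R\Sigma\le2\sum_{\nu\le s}k_\nu|y_{i_\nu}|+\sum_{j\notin S}\mu_j|y_j| .
\end{equation}
By \eqref{exp} and summation by parts, the first term on the right is at most $R\Sigma/4$. By \eqref{over}, the indices in $\bigcup\mathcal Q$ contribute at most $\frac{Rs}4|y_{i_s}|\le R\Sigma/4$ to the second.

Let $\mu'$ be the restriction of $\mu$ to the remaining indices. Then $\mu'(Q)\le B\gamma_Q$ for every cube, and in particular $\mu_j'\le B$. So $\|\mu'_Q\|_p^p\le B^p\Theta|Q|^\alpha$, that is, $\|\mu'\|_{u,p}\le B\Theta^{1/p}$. Now \eqref{null} gives $R\Sigma/2\le B\Theta^{1/p}$, which is \eqref{goal}.
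\end{proof}

\begin{proposition}\label{d-up}
\textup{(U)} holds for $z=d$.
\end{proposition}

\begin{proof}
We may assume $\theta_d<1$. For $0\le\vt\le1$ put $h_\vt=N^{-\vt/u_1}$ and $n_\vt=N^{(1-\vt)\theta_d+\vt}$.

\emph{Step 1.} Let $p_2\ge2$. By \eqref{KG}, $d_n(\id:\ell_2\to Y)\ls N^{1/u_2}n^{-1/2}$. If $p_1\le2$, then \eqref{l2} gives
\[
d_n(\id_N)\ls N^\omega\min\{1,(N^{\theta_d}/n)^{1/2}\},
\]
and (U) follows from \eqref{el}.

Let $p_1>2$ and $n=n_\vt$. Split $x\in B_X$ into $x'+x''$, where $x'$ contains the coordinates of modulus greater than $h_\vt$. Then $\|x'\|_2^2\le h_\vt^{2-p_1}N^{\alpha_1}$, so $x'$ is approximated with error
\[
\ls N^{1/u_2}n_\vt^{-1/2}h_\vt^{1-p_1/2}N^{\alpha_1/2}=N^{(1-\vt)\omega+\vt\eta}.
\]
Lemma~\ref{basic}(ii) gives the same bound for $\|x''\|_Y$. Hence $n^td_n(\id_N)\ls\max\{N^{\theta_dt+\omega},N^{t+\eta}\}$ for $N^{\theta_d}\le n\le N$. For smaller $n$ this is trivial.

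\emph{Step 2.} Let $p_2<2$. Then $\rho_2<\rho_1$, $\omega=0$ and $\theta_d=1-\rho_1+\rho_2$. Put
\[
M_0=\max\{N^{\theta_dt},N^{t-(1-\theta_d)/2}\},\qquad M_1=N^{t+\eta}.
\]
We must show $L_t(\id_N)\ls\max\{M_0,M_1\}$. Let $\vt$ run through those values in $[0,1]$ for which $h_\vt$ is a power of $2$. Thus $\vt\log N$ runs through an arithmetic progression with step $u_1\log2$. Let $K^\vt$ consist of the restrictions of vectors $x\in B_X$ to $\{i:h_\vt/2<|x_i|\le h_\vt\}$. The remaining coordinates form a vector of $Y$-norm at most $N^\eta$, and contribute at most $M_1$ to $L_t$.

We have $K^\vt\subset h_\vt K_s$ with $s\sim N^{1-(1-\vt)\rho_1}$. For $n\le n_\vt$ we use the bound $N^{\vt\eta}$ from Lemma~\ref{basic}(ii). For $n_\vt\le n\le N$ we use Lemma~\ref{sparse}, where $\xi\sim N^{\vt\rho_2}n_\vt/n$. The function $n^th_\vt\max\{\xi^{1/2},\xi^{1/p_2}\}$ is log-convex in $\log n$, so it is largest at an endpoint. At $n=n_\vt$ it is $\sim n_\vt^tN^{\vt\eta}$. At $n=N$ it is $\ls N^{t-(1-\vt)(1-\theta_d)/2+\vt\eta}$. Therefore
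\[
L_t(K^\vt)\ls\Lambda^2M_0^{1-\vt}M_1^\vt .
\]
Write $M_0=N^\gamma M_1$. Off the borderline, $\gamma=0$ for at most one $t$.

If $\gamma<0$, Lemma~\ref{sparse}(i) allows $\Lambda\ls1+(1-\vt)\log N$, and
\[
L_t(K^\vt)\ls M_1(1+(1-\vt)\log N)^2N^{\gamma(1-\vt)}.
\]
If $\gamma>0$, we use Lemma~\ref{sparse}(ii) for $\vt\le\min\{\frac14,\frac{\rho_1-\rho_2}2\}$, where its hypotheses hold for large $N$, and (i) otherwise. This gives
\[
L_t(K^\vt)\ls M_0(1+\vt\log N)^2N^{-\gamma\vt}.
\]
In both cases Lemma~\ref{tri} completes the proof.
\end{proof}

\subsection{Approximation numbers}\label{S44}

We first show that a matrix with many large entries has large norm from $X$ to $Y$.

\begin{lemma}\label{graph}
Let $1\le D\le N$, and let $\mathcal G\subset I\times I$ have at most $D$ elements in each row and in each column. If a matrix $E$ satisfies $|E_{ji}|\ge a$ on $\mathcal G$, then
\[
\|E:X\to Y\|\gs a\,\frac{|\mathcal G|}N\,D^{-1/u_1}\psi\big((N/D)^{\alpha_1}\big).
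\]
\end{lemma}

\begin{proof}
Put $M=N^{\rho_1}D^{\alpha_1}\in[D,N]$, and split $I$ into \emph{blocks}, which are cubes of a fixed size $L\in(2^{-d}M,M]$. Select each row independently with probability $1/(4M)$, and let $T$ be the set of selected rows. Call $(j,i)\in\mathcal G$ \emph{good} if $j\in T$ and the pairs $(j',i')\in\mathcal G$ with $j'\in T\setminus\{j\}$ have two properties: none has $i'=i$, and at most $D$ have $i'$ in the block of $i$. Given $j\in T$, each property fails with probability at most $1/4$. Hence the set $U$ of columns of good pairs satisfies $\E|U|\ge|\mathcal G|/(8M)$.

Each block contains at most $2D$ points of $U$. For $|Q|\le L$ we thus have $|U\cap Q|\le\min\{|Q|,2D\}$, and for $|Q|\ge L$ we have $|U\cap Q|\le2D|Q|/L$. In both cases $|U\cap Q|\ls D^{\rho_1}|Q|^{\alpha_1}$. So $\|\chi_U\|_X\ls D^{1/u_1}$.

Fix $T$ and let $y$ consist of independent random signs on $T$. For $i\in U$ the mean of $|\sum_jy_jE_{ji}|$ is at least $a$. Testing $E$ on a vector $x$ with $|x|=\chi_U$ and suitable phases, and using \eqref{psi}, we get
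\[
a|U|\ls\|E\|\,D^{1/u_1}\,\frac{|T|}{\psi(|T|)} .
\]
The function $s/\psi(s)$ is concave and $\E|T|=N/(4M)=\frac14(N/D)^{\alpha_1}$. Taking expectations proves the lemma.
\end{proof}

\begin{proposition}\label{a-low}
Let $p_1<2\le p_2$ and $1\le n\le N/64$. Then
\[
a_{n+1}(\id_N)\gs N^\omega\min\{1,(N^{\theta_a}/n)^{1/2}\}.
\]
\end{proposition}

\begin{proof}
Let $\operatorname{rank}A\le n$, $E=\Id-A$ and $r=\frac18(N/n)^{1/2}\ge1$. In view of Proposition~\ref{d-low}, it suffices to prove
\begin{equation}\label{aim}
\|E\|\gs\min\{N^\omega,rN^b\}.
\end{equation}

\emph{Step 1.} Let $x$ be a random transversal with $s=s_*$, and let $y_j=x_j\overline{\operatorname{sgn}E_{jj}}$. By \eqref{psi},
\[
\frac sN\sum_j|E_{jj}|=\E\sum_jy_j(Ex)_j\le\frac s{\psi(s)}\|E\|.
\]
So \eqref{aim} holds if $\sum_j|E_{jj}|>N/4$. We assume the contrary.

\emph{Step 2.} We extract a regular part of $E$. Consider all matrices $H$ with $0\le H_{ji}\le|E_{ji}|$ whose rows and columns have $\ell_2$-norm at most $r$, and choose one with maximal sum of entries. Call a row or column \emph{saturated} if its norm is $r$. If neither row $j$ nor column $i$ is saturated, then $H_{ji}=|E_{ji}|$.

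Suppose that fewer than $N/8$ rows and fewer than $N/8$ columns are saturated. The indices for which both row and column are unsaturated form a set of size at least $3N/4$. The corresponding principal submatrix $A_0$ of $A$ then satisfies
\[
\frac N2\le|\operatorname{tr}A_0|\le\sqrt n\,\|A_0\|_{HS}\le\sqrt n\,(1+r)\sqrt N\le\frac N4,
\]
where $\|\cdot\|_{HS}$ is the Hilbert-Schmidt norm. This contradiction shows that $\|H\|_{HS}^2\ge r^2N/8$.

\emph{Step 3.} If $u_1\le2$, take a row $e$ of $E$ with $\|e\|_2\gs r$. Then $\|E\|\ge\|e\|_{u_1'}\gs rN^{b_0}$, which gives \eqref{aim}. If $u_1>2$ and $\omega=0$, then \eqref{aim} follows from Proposition~\ref{c-low} with $s=1$.

Let $u_1>2$ and $\omega>0$. The entries with $H_{ji}^2\le r^2/(16N)$ contribute at most $r^2N/16$ to $\|H\|_{HS}^2$. The others lie in the sets
\[
\mathcal G_D=\{(j,i):r^2/(2D)<H_{ji}^2\le r^2/D\},\qquad D=1,2,4,\dots,\quad D\le16N .
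\]
Hence $\sum_D|\mathcal G_D|/(ND)\ge1/16$. Each $\mathcal G_D$ has at most $\min\{2D,N\}$ elements in any row or column. By Lemma~\ref{graph},
\[
\|E\|\gs r\,\frac{|\mathcal G_D|}{ND}\,\Psi(D),\qquad\Psi(D)=D^{b_0}\psi\big((N/D)^{\alpha_1}\big).
\]
It follows that $r\ls\|E\|\sum_D\Psi(D)^{-1}$. Put $D_0=N^{1-\alpha_2/\alpha_1}$. Then $\Psi(D)=N^\omega D^{b_0-\alpha_1/p_2}$ for $D\le D_0$, and $\Psi(D)=D^{b_0}$ for $D\ge D_0$. In particular $\Psi(D_0)=N^b$. Off the borderline the sum is therefore $\ls\max\{N^{-\omega},N^{-b}\}$, and \eqref{aim} follows.
\end{proof}

\begin{proposition}\label{a-up}
Let $p_1<2\le p_2$, and assume that \textup{(E1)} does not hold. Then, for $n\le N$,
\[
a_n(\id_N)\ls N^\omega\min\{1,(N^{\theta_a}/n)^{1/2}\}.
\]
\end{proposition}

\begin{proof}
We may assume $\theta_a<1$ and $n\ge CN^{\theta_a}$ with a large constant $C$.

\emph{Step 1.} Let $u_1\le2$ or $\alpha_2=0$, so that $b=b_0$. We have
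\begin{gather*}
w(X')\le N^{\alpha_1/p_1}w(\ell_{p_1'}^N)\ls N^{1/u_1'},\qquad w(Y)\ls N^{1/u_2},\\
\|X\to\ell_2\|\le N^{\alpha_1/2},\qquad\|\ell_2\to Y\|\le1 .
\end{gather*}
Lemma~\ref{gauss} gives $a_n(\id_N)\ls T_1+T_2+T_1T_2N^{-\alpha_1/2}$, where
\begin{align*}
T_1&=N^{1/u_1'}n^{-1/2}=N^\omega(N^{1+2b-2\omega}/n)^{1/2},\\
T_2&=N^{\alpha_1/2+1/u_2}n^{-1/2}=N^\omega(N^{\theta_d}/n)^{1/2}.
\end{align*}
Since $T_1\le N^\omega\le N^{\alpha_1/2}$, the third term is at most $T_2$, and the claim follows. If $u_2=\infty$ and $p_1>1$, the additional factor $N^\ve$ in $T_2$ is absorbed by $T_1$, because $\alpha_1/2<1/u_1'$.

\emph{Step 2.} Let $u_1>2$ and $\alpha_2>0$. Then $\theta_a<1$ forces $\alpha_2<\alpha_1$ and $p_2>2$. As (E1) fails, we have $(2-p_1)/u_1\le1-2/p_2$, that is,
\begin{equation}\label{cond}
\frac{\alpha_1}2+\frac1{p_2}\le\frac1{u_1'} .
\end{equation}
Split $I$ into blocks, which are cubes of a fixed size $L\sim N^{1-\alpha_2/\alpha_1}$. Then $N^b\sim L^{b_0}$ and $N^\omega\sim L^{\alpha_1/p_2}$. Put $m=\lfloor(n-1)L/N\rfloor$. We have $m\ge1$, since $nL/N\gs CL^{1+2b_0-2\alpha_1/p_2}\ge C$. Moreover,
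\[
T:=L^{1/u_1'}m^{-1/2}\sim(N/n)^{1/2}N^b\ls N^\omega\ls L^{\alpha_1/2}.
\]
On $\C^L$ consider the norm
\[
\|x\|_Z=\max\{L^{-\alpha_1/p_1}\|x\|_{p_1},\ L^{-\alpha_1/2}\|x\|_2\}.
\]
Then $w(Z')\ls L^{1/u_1'}$ and $\|Z\to\ell_2\|\le L^{\alpha_1/2}$. Lemma~\ref{gauss} and \eqref{cond} provide $A_0$ of rank at most $m$ with
\[
\|\Id-A_0:Z\to\ell_{p_2}^L\|\ls T+T^2L^{-\alpha_1/2}\ls T .
\]
Let $A$ act as $A_0$ on each block. Its rank is less than $n$.

For $x\in B_X$ and a block $P$ we have $\|x_P\|_2^2\le\|x_P\|_{p_1}^{p_1}\le L^{\alpha_1}$. Hence
\[
\|x_P\|_Z^{p_2}\le\|x_P\|_Z^2\le L^{-\alpha_1}\|x_P\|_{p_1}^{p_1}\le1 .
\]
So $\|(x-Ax)_Q\|_{p_2}\ls T$ if $|Q|\le L$. If $|Q|\ge L$, summation over the blocks in $Q$ gives
\[
|Q|^{-\alpha_2}\|(x-Ax)_Q\|_{p_2}^{p_2}\ls T^{p_2}L^{-\alpha_1}|Q|^{\alpha_1-\alpha_2}\ls T^{p_2}.
\]
Thus $\|\Id-A\|\ls T\ls N^\omega(N^{\theta_a}/n)^{1/2}$.
\end{proof}

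\subsection{The main result for Morrey sequence spaces}

\begin{theorem}\label{seq}
Let $z\in\{a,c,d\}$. If $z=a$, assume that neither \textup{(E1)} nor \textup{(E2)} holds. Then \textup{(L)} and \textup{(U)} are valid, unless the parameters are borderline for $z$. In borderline cases they are valid with additional factors $N^{-\ve}$ and $N^\ve$, respectively, for every $\ve>0$.
\end{theorem}

\begin{proof}
We may assume $\omega>\eta$. The cases $z=c$ and $z=d$ are Propositions~\ref{c-low}, \ref{c-up}, \ref{d-low} and \ref{d-up}. For $z=a$ and $p_1<2\le p_2$, use Propositions~\ref{a-low} and \ref{a-up} together with \eqref{el}.

Otherwise $\theta_a=1$, so (U) is trivial, and we need $a_n(\id_N)\gs N^\omega$ for $n\le cN$. Proposition~\ref{c-low} gives this if $p_1\ge2$, or if $u_1\ge2$ and $\omega=0$. Proposition~\ref{d-low} gives it if $p_2<2$ and $\rho_1\le\rho_2$. What remains is $p_2<2$, $\rho_2<\rho_1$ and $u_1<2$. Then $\eta<\omega=0$, so this is (E2).
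\end{proof}

\section{Embeddings of Morrey smoothness spaces}\label{S5}

With $p_i,u_i$ fixed, $\kappa_z$ is a concave piecewise affine function of $\sigma$. It has at most two breakpoints, and at most one if $z\in\{a,d\}$.

\begin{theorem}\label{main}
Let $\sigma>0$, $\beta>0$ and $z\in\{a,c,d\}$, and let $\kappa_z$ be given by \eqref{kad}, \eqref{kc}. If $z=a$, assume that neither \textup{(E1)} nor \textup{(E2)} holds.
\begin{itemize}
\item[\textup{(i)}] For every $\ve>0$,
\[
k^{-\kappa_z-\ve}\ls z_k(\id_\cA)\ls k^{-\kappa_z+\ve},\qquad k\in\mathbb N .
\]
\item[\textup{(ii)}] If $\sigma$ is not a breakpoint of $\kappa_z$ and the parameters are not borderline for $z$ in the sense of Definition~\ref{border}, then
\[
z_k(\id_\cA)\sim k^{-\kappa_z},\qquad k\in\mathbb N .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Write $\kappa=\kappa_z$ and $N_j=2^{jd}$.

\emph{Step 1.} For the lower estimates we may, by \eqref{sand}, take $\cA=\cN$, $q_1=1$ and $q_2=\infty$. Choose a dyadic cube $P$ so small that all wavelets whose index cube lies in $P$ are supported in $\Omega$. For every $N=N_j$, there are exactly $N$ such wavelets of one fixed type at level $j+j_0$, where $2^{-j_0}$ is the side length of $P$. Their coefficients depend only on the restriction of a distribution to $\Omega$. Synthesis and analysis with these wavelets factorise $\id_N$ through $\id_\cA$, and Theorem~\ref{wav} gives
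\[
z_k(\id_\cA)\gs N^{-\delta}z_k(\id_N).
\]
Take a pair $(\theta,\zeta)$ attaining the minimum in \eqref{kV}; then $\theta>0$. Apply (L) with the smallest $N$ such that $cN^\theta\ge k$. This gives $z_k(\id_\cA)\gs k^{-\kappa}$, and $k^{-\kappa-\ve}$ in borderline cases.

\emph{Step 2.} For the upper estimates we may take $\cA=\cN$, $q_1=\infty$ and $q_2=1$. Let
\[
T_jf=\sum\langle\operatorname{ext}f,\psi^G_{j,m}\rangle\,\psi^G_{j,m}\big|_\Omega,
\]
where the sum runs over the wavelets of level $j$ whose supports meet $\Omega$. Their indices lie in a bounded number of lattice cubes of size $N_j$. So $T_j$ is a sum of boundedly many operators $R\circ\id_{N_j}\circ S$ with $\|R\|\|S\|\ls N_j^{-\delta}$. In particular $\|T_j\|\ls N_j^{-\min\{\sigma,\beta\}}$, and $\id_\cA=\sum_jT_j$ in the operator norm. By (U),
\begin{equation}\label{Tj}
L_t(T_j)\ls\max_{(\theta,\zeta)\in V_z}N_j^{\theta t+\zeta-\delta}
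\end{equation}
for all but at most one $t$, with a factor $N_j^\ve$ in borderline cases. For $t<\kappa$ all exponents are negative. Lemma~\ref{tri} then gives $L_t(\id_\cA)<\infty$, which completes the proof of (i).

\emph{Step 3.} Under the assumptions of (ii), exactly one pair $(\theta,\zeta)$ attains the minimum in \eqref{kV}. For $t\ne\kappa$ close to $\kappa$, \eqref{Tj} therefore reads $L_t(T_j)\ls N_j^{\theta(t-\kappa)}$. Fix such numbers $t_0<\kappa<t_1$, and choose $J$ with $N_J^\theta\sim k$. By Lemma~\ref{tri},
\begin{align*}
z_{2k-1}(\id_\cA)&\le z_k\Big(\sum_{j\le J}T_j\Big)+z_k\Big(\sum_{j>J}T_j\Big)\\
&\ls k^{-t_1}N_J^{\theta(t_1-\kappa)}+k^{-t_0}N_J^{\theta(t_0-\kappa)}\sim k^{-\kappa}.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{others}
The proof uses nothing about the two spaces except \eqref{sand}. The theorem therefore also covers:
\begin{itemize}
\item $L_r(\Omega)$, $1\le r\le\infty$, with $s=0$ and $p=u=r$;
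\item $\mathrm{bmo}(\Omega)$, with $s=0$ and $p=u=\infty$;
\item $B^{s,\tau}_{p,q}(\Omega)$ and $F^{s,\tau}_{p,q}(\Omega)$ from \cite{YSY}, for $p,q\ge1$ and all $\tau\ge0$. If $\tau<1/p$, take $1/u=1/p-\tau$. Otherwise replace $(s,u,p)$ by $(s+d(\tau-1/p),\infty,\infty)$.
\end{itemize}
\end{remark}

\begin{remark}
If $p_i=u_i$, then $\omega=0$, $\theta_d=\min\{1,2/p_2\}$ and $\theta_c=\min\{1,2/p_1'\}$. We recover the classical exponents listed in \cite{Vy}, and $\kappa_a=\min\{\kappa_c,\kappa_d\}$. In the regions (E1) and (E2) the above arguments give
\[
k^{-\min\{\kappa_c,\kappa_d\}}\ls a_k(\id_\cA)\ls k^{-\beta},
\]
but we have not determined the exponent there.
\end{remark}

We end with two families for which no region has to be excluded. Both corollaries follow by inserting the parameters into Theorem~\ref{main}.

\begin{corollary}
Let $1\le r\le\infty$ and consider $\id:\cA^s_{u,p,q}(\Omega)\hookrightarrow L_r(\Omega)$.
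\begin{itemize}
\item[\textup{(i)}] If $r\le p$ and $s>0$, then $a_k\sim c_k\sim d_k\sim k^{-s/d}$.
\item[\textup{(ii)}] If $r>p$ and $\beta=\frac sd-\frac1u(1-\frac pr)>0$, then Theorem~\ref{main} applies to all three sequences. We have $\kappa_a=\beta$ if $p\ge2$ or $r\le2$. If $p<2<r$, then $\kappa_a=\rr(\beta,\theta_a)$ with
\[
\theta_a=\min\Big\{1,\ \max\Big\{1-\frac pu\Big(1-\frac2r\Big),\ \frac2{u'}-\frac2r\Big(1-\frac pu\Big)\Big\}\Big\}.
\]
\end{itemize}
\end{corollary}

\begin{example}\label{ex}
For $\id:\cA^s_{4,3/2,q}(\Omega)\hookrightarrow L_4(\Omega)$ we have $\eta=0$, $\omega=\frac5{32}$, $\theta_a=1$, $\theta_c=\frac78$ and $\theta_d=\frac{13}{16}$. For every $s>\frac9{16}d$ this gives
\[
a_k\sim k^{-\frac sd+\frac5{32}},\qquad c_k\sim k^{-\frac sd+\frac18},\qquad d_k\sim k^{-\frac sd+\frac1{16}} .
\]
The entropy numbers are of order $k^{-s/d}$ by \cite{HS20}, so all four rates differ.
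\end{example}

The case $\rho_1=\rho_2=\rho<1$ corresponds to embeddings within one $\varrho$-clan of Haroske and Triebel \cite{HT}, with $|\varrho|=d\rho$.

\begin{corollary}
Let $\rho_1=\rho_2=\rho$, $p_1<p_2<\infty$ and $\beta=\sigma-\rho(\frac1{p_1}-\frac1{p_2})>0$. If $u_1\ge2$ or $p_2\le2$, then $a_k(\id_\cA)\sim k^{-\beta}$. If $u_1<2<p_2$, then Theorem~\ref{main} holds with
\[
\kappa_a=\rr\Big(\beta,\ \max\Big\{1-\rho+\frac{2\rho}{p_2},\ \frac2{u_1'}\Big\}\Big)>\beta .
\]
\end{corollary}

Thus the classical condition $p_1<2<p_2$ for an improvement over wavelet truncation becomes $u_1<2<p_2$. It involves the global exponent of the source space and the local exponent of the target space.

\end{document}
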